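\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of positive curvature for projectivized bundles]{A short proof of the Alvarez--Heier--Zheng theorem on projectivized vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{32L05, 32Q10, 32Q15, 53C55}
\keywords{K\"ahler metrics, positive holomorphic sectional curvature, projectivized vector bundles, holomorphic submersions}

\begin{abstract}
We give a short proof of the theorem of Alvarez, Heier and Zheng that the existence of a K\"ahler metric of positive holomorphic sectional curvature passes from a compact manifold to the projectivization of any holomorphic vector bundle over it. The proof consists of completing a square in the definition of curvature, followed by a compactness argument.
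\end{abstract}

\maketitle

\section{Introduction}

Positivity of the holomorphic sectional curvature $H$ is a strong condition on a compact K\"ahler manifold. Such a manifold is simply connected by Tsukamoto \cite{Tsukamoto}. It is projective and rationally connected by Yang \cite{Yang}, rational connectedness in the projective case being due to Heier and Wong \cite{HW}.

As for examples, Hitchin \cite{Hitchin} found K\"ahler metrics with $H>0$ on all Hirzebruch surfaces, and Zhang \cite{Zhang} has recently obtained them on all projective toric manifolds. The purpose of this note is to give a simpler proof of the following extension of Hitchin's result, due to Alvarez, Heier and Zheng \cite[Theorem 1.1]{AHZ}.

\begin{theorem}\label{main_thm}
If $(M,g)$ is a compact K\"ahler manifold with $H>0$, then for every holomorphic vector bundle $E\to M$ there is a K\"ahler metric with $H>0$ on $P=\PP(E)$.
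\end{theorem}

We use the same metrics as \cite{Hitchin} and \cite{AHZ}, namely $G_\lambda=\lambda\,\pi^*g+\theta$ for large $\lambda$, where $\pi\colon P\to M$ is the projection and $\theta$ restricts to a Fubini--Study metric on each fiber. Write $R_a(V)$ for the curvature tensor of a metric $a$ evaluated on $(V,\ov V,V,\ov V)$. The proof rests on the inequality
$$
R_{G_\lambda}(V)\ \geq\ \lambda\,R_g(\pi_*V)+Q(V),
$$
valid throughout a coordinate chart. Here $Q$ is continuous, does not depend on $\lambda$, and equals the curvature of the fiber when $V$ is vertical. These properties of $Q$ are visible from its definition, and nothing else about it is needed. The same argument therefore proves the following theorem of Chaturvedi and Heier \cite[Theorem 1.1]{CH}, which we state essentially as in Magn\'usson \cite[Theorem 3.1]{Magnusson}. It covers Grassmannian bundles, for example.

\begin{theorem}\label{fib_thm}
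Let $\pi\colon P\to M$ be a holomorphic submersion of compact complex manifolds. Let $g$ be a Hermitian metric on $M$ with $H>0$, and let $\theta$ be a smooth Hermitian form on $P$ whose restriction to each fiber is a metric with $H>0$. Then $\lambda\,\pi^*g+\theta$ is a Hermitian metric with $H>0$ for all sufficiently large $\lambda$. It is K\"ahler if the $(1,1)$-forms of $g$ and $\theta$ are closed.
\end{theorem}

We know of three earlier proofs of Theorem \ref{main_thm}. The one in \cite{AHZ} chooses normal coordinates and a normal frame of $E$ at each point, computes the first and second derivatives of the blocks of $G_\lambda$, and bounds the mixed terms using the curvature of $E$ and its derivatives. The one in \cite{CH} finds the asymptotics in $\lambda$ of the inverse matrix of $G_\lambda$, estimates the vertical, mixed and horizontal curvature components separately, and combines them by an inequality for quartic forms. The one in \cite{Magnusson} develops Chern connections and Codazzi--Griffiths equations for degenerate Hermitian forms, and applies the resulting formula for the curvature of a sum. The proof below needs none of these steps. It uses only the coordinate formula for curvature and the fact that the Fubini--Study metric has $H>0$.

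Let us also indicate where its ingredients come from. Our identity \eqref{square} is a variant of Wu's observation \cite[Lemma 4]{Wu} that $H$ is the largest Gaussian curvature of a holomorphic curve in the given direction; the auxiliary vector $W$ plays the role of the second derivative of the curve. The case $W=0$ is the inequality with which the final estimate of \cite{AHZ} begins, and in \cite[Lemma 3.2]{CH} a sum of two metrics is tested on a curve which is extremal for the dominant summand. What we add is one choice of $W$, continuous in $V$ and independent of $\lambda$, which is extremal for the base in every direction and extremal for the fiber in the vertical directions. This choice removes the need to compute or estimate any mixed term.

\section{Proof of Theorem \ref{main_thm}}

We start with an identity. Let $a=(a_{i\ov j})$ be a smooth Hermitian form, not necessarily definite, on an open subset of $\CC^N$. Indices after a comma denote partial derivatives. A vector in place of an index denotes contraction, carried out after differentiating; for instance, $a_{V\ov W,V}=\sum a_{i\ov j,k}V^i\,\ov{W^j}\,V^k$. For $(1,0)$-vectors $V,W$ at the same point, put
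$$
L_a(V,W)=-a_{V\ov V,V\ov V}+2\re a_{V\ov W,V}-a_{W\ov W}.
$$
This expression is linear in $a$. When $a$ is positive definite, let $\Gamma_a(V)$ be the vector with components $\sum_q a^{\ov qp}a_{V\ov q,V}$, so that $a_{V\ov W,V}=\langle \Gamma_a(V),W\rangle_a$. The usual formula
$R_{i\ov jk\ov l}=-a_{i\ov j,k\ov l}+\sum a^{\ov qp}\,a_{i\ov q,k}\,a_{p\ov j,\ov l}$
then reads
$$
R_a(V)=-a_{V\ov V,V\ov V}+|\Gamma_a(V)|_a^2,
$$
and $H>0$ means that $R_a(V)>0$ for all $V\neq0$. Completing the square gives
\begin{equation}\label{square}
L_a(V,W)=R_a(V)-|W-\Gamma_a(V)|_a^2 .
\end{equation}
Thus $R_a(V)\geq L_a(V,W)$ for every $W$, with equality for $W=\Gamma_a(V)$.

Now let $P$ be the bundle of lines in $E$ (for the other convention, replace $E$ by $E^*$), and fix a Hermitian metric $h$ on $E$. If $v$ is a local nonvanishing holomorphic section of the tautological line bundle in $\pi^*E$, then the closed $(1,1)$-form $\sqrt{-1}\,\partial\ov\partial\log|v|_h^2$ does not depend on $v$. It therefore defines a Hermitian form $\theta$ on all of $P$. The restriction $\theta_z$ of $\theta$ to the fiber over $z\in M$ is the Fubini--Study metric of $(E_z,h_z)$, which has $H>0$. The form
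$$
G_\lambda=\lambda\,\pi^*g+\theta
$$
is a K\"ahler metric as soon as it is positive definite.

Take any holomorphic chart $(z,t)$ on $P$ in which $\pi(z,t)=z$, and split vectors accordingly as $V=(X,U)$. For $V$ at the point $(z,t)$, set
$$
W=\big(\Gamma_g(X),\,\Gamma_{\theta_z}(U)\big),\qquad Q(V)=L_\theta(V,W).
$$
The function $Q$ is continuous on the tangent bundle of the chart and does not involve $\lambda$. The only nonzero entries of $\pi^*g$ are the $g_{i\ov j}(z)$, so $L_{\pi^*g}(V,W)=L_g(X,\Gamma_g(X))=R_g(X)$. Hence, whenever $G_\lambda$ is positive definite, \eqref{square} and linearity yield
\begin{equation}\label{bound}
R_{G_\lambda}(V)\ \geq\ L_{G_\lambda}(V,W)\ =\ \lambda\,R_g(X)+Q(V).
\end{equation}
If $X=0$, then $\Gamma_g(X)=0$, so $V$ and $W$ are both tangent to the fiber. In this case $L_\theta(V,W)$ involves only $\theta_z$ and its derivatives in $t$, and \eqref{square} gives
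\begin{equation}\label{vertical}
Q(V)=L_{\theta_z}\big(U,\Gamma_{\theta_z}(U)\big)=R_{\theta_z}(U)>0\qquad\text{for } V=(0,U)\neq0.
\end{equation}

It remains to choose $\lambda$. Let $S\subset T^{1,0}P$ be the unit sphere bundle of some fixed Hermitian metric. Given $V_0\in S$, take a chart as above around its base point, write $V_0=(X_0,U_0)$, and consider the two functions of $V$
$$
\lambda\,g_{X\ov X}+\theta_{V\ov V}\qquad\text{and}\qquad \lambda\,R_g(X)+Q(V).
$$
Both are positive at $V_0$ for some value $\lambda=\mu$. Indeed, if $X_0\neq0$, the coefficients of $\lambda$ are positive. If $X_0=0$, they vanish, and the remaining terms are positive because $\theta_z$ is a metric and by \eqref{vertical}. By continuity, both functions with $\lambda=\mu$ are positive on a neighborhood of $V_0$ in $S$. Since the coefficients of $\lambda$ are nonnegative everywhere, both stay positive on this same neighborhood for all $\lambda\geq\mu$.

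Cover the compact set $S$ by finitely many such neighborhoods, and let $\lambda$ be at least the largest of the corresponding values of $\mu$. Positivity of the first function says that $G_\lambda$ is positive definite. Positivity of the second, together with \eqref{bound}, then shows that $R_{G_\lambda}>0$ on $S$. Theorem \ref{main_thm} follows. \qed

\medskip

Once $\theta$ was defined, the positivity of $G_\lambda$ and of $R_{G_\lambda}$ depended only on the compactness of $P$, on charts in which $\pi(z,t)=z$, and on $g$ and the $\theta_z$ being Hermitian metrics with $H>0$. Every holomorphic submersion has such charts, so Theorem \ref{fib_thm} is proved as well.

\end{document}
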